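\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,cite}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks[4]
\newcommand{\T}{\mathbb{T}^2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cD}{\overline{\mathcal{D}}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bu}{\bar u}
\newcommand{\bQ}{\bar Q}
\newcommand{\bH}{\bar H}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Global regularity and finite--dimensional attractor\\ for the $2D$ Beris--Edwards system\\ with cubic elastic term and singular potential}
\author{Claude}
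\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Beris--Edwards system on the $2D$ torus with the Ball--Majumdar free energy, including the cubic elastic term, and with an arbitrary tumbling parameter. We prove that every initial datum of finite energy generates a unique global weak solution, which is smooth and strictly physical for positive times. The result covers the whole coercivity range of the elastic constants for $2\times2$ tensors, and for $3\times3$ tensors when $L_2+L_3=0$. Other $3\times3$ energies are covered under explicit conditions that do not involve the data. We also construct a smooth global attractor of finite fractal dimension.
\end{abstract}

\section{Introduction}

In the Beris--Edwards theory \cite{BE}, an incompressible nematic liquid crystal is governed by
\begin{align}
&u_t+u\cdot\nabla u-\nu\Delta u+\nabla p=-H:\nabla Q-\nabla\cdot(S_Q^*H+\zeta Q),\label{1}\\
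&\nabla\cdot u=0,\label{2}\\
&Q_t+u\cdot\nabla Q-S_Q\nabla u=\Gamma H.\label{3}
\end{align}
We pose these equations in $\T\times(0,\infty)$, where $\T=\R^2/\mathbb{Z}^2$. The velocity $u$ takes values in $\R^d$, $p$ is the pressure, and the order parameter $Q$ takes values in the space $\mathcal S$ of symmetric traceless $d\times d$ matrices. Both $d=2$ and $d=3$ are allowed, the latter describing three-dimensional flows that do not depend on $x_3$. The constants $\nu,\Gamma>0$ are the viscosity and the mobility, and $\zeta\in\R$ is the activity, which vanishes in the classical model. Throughout the paper $M=Q+I/d$ and $(\nabla u)_{kl}=\partial_lu_k$. For a traceless matrix $G$,
\[
S_QG=G_\xi M+MG_\xi^T-2\xi(Q:G)M\in\mathcal S,\qquad G_\xi=\tfrac{\xi}{2}(G+G^T)+\tfrac12(G-G^T),
\]
where $\xi\in\R$ is the tumbling parameter. The adjoint $S_Q^*$ gives the usual stress: up to a multiple of $I$,
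\[
-S_Q^*H=QH-HQ-\xi(HM+MH)+2\xi(Q:H)M.
\]
The molecular field $H$ is minus the variational derivative, in $\mathcal S$, of
\begin{equation}\label{F}
\mathcal F(Q)=\int_{\T}\Big[\frac{L_1}2|\nabla Q|^2+\frac{L_2}2\partial_jQ_{ki}\partial_iQ_{kj}+\frac{L_3}2|\nabla\cdot Q|^2+\frac{L_4}2Q_{ij}\,\partial_iQ:\partial_jQ+f(Q)\Big]dx .
\end{equation}
Repeated indices are summed, with $i,j\in\{1,2\}$. The bulk density is $f(Q)=\theta\psi(Q)-\frac\kappa2|Q|^2$, where $\theta>0$, $\kappa\in\R$, and
\[
\psi(Q)=\inf\Big\{\int_{\mathbb S^{d-1}}\rho\log\rho\,d\omega:\ \rho\ge0,\ \int_{\mathbb S^{d-1}}\omega\otimes\omega\,\rho\,d\omega=M\Big\}
\]
is the potential of Ball and Majumdar \cite{BM}. It is finite precisely on the physical set $\D=\{Q\in\mathcal S: m(Q)>0\}$, where $m(Q)$ is the least eigenvalue of $M$. A field $Q$ is \emph{strictly physical} if $\inf_x m(Q(x))>0$. The system is completed by
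\begin{equation}\label{4}
u|_{t=0}=u_0,\qquad Q|_{t=0}=Q_0 .
\end{equation}

The cubic term in \eqref{F} is needed to obtain different splay and bend constants, but together with a polynomial bulk density it makes the energy unbounded from below. The potential $\psi$ removes this defect \cite{BM}, and the regularity of the resulting minimizers in planar domains was established in \cite{BP}. The corresponding question for the flow is whether large solutions exist globally, are unique, and stay away from $\partial\D$.

For a polynomial bulk density and one elastic constant, the $2D$ system is well understood (see \cite{PZ,CRWX,DZ}, and \cite{HD} for three constants and large viscosity). When $L_4\ne0$, global well-posedness is known for $d=2$ if $\|Q_0\|_{L^\infty}$ is small. This was proved in \cite{IXZ} for the gradient flow, along with an example of blow-up for large data, and in \cite{LWX} for the hydrodynamic system with $\xi=0$. For the singular potential and one elastic constant, strict physicality and $2D$ regularity were obtained in \cite{W} in the case $\xi=0$, by a maximum principle (see also \cite{DHW,FRSZ} for weak solutions in $3D$). The gradient flow with $L_2+L_3\neq0$ and $L_4=0$ was studied in \cite{LLX}, and it was recently shown in \cite{LX} that in $2D$ it avoids $\partial\D$ at almost every time. We are not aware of any global result for large data with the energy \eqref{F} and $L_4\ne0$, nor of a proof of strict physicality for the hydrodynamic system with anisotropic elasticity.

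Here we answer the question affirmatively, for every $\xi$ and all data of finite energy. If $d=2$, or if $d=3$ and $L_2+L_3=0$, we only need the elastic energy to be coercive. If $d=3$ and $L_2+L_3\neq0$, we need in addition a one-sided condition, which is automatic for $L_4\geq0$, and a lower bound on $\nu\Gamma$ that is independent of the data. We then show that the long-time dynamics is finite-dimensional.

Our starting point is the work of Grasselli and Wu \cite{GW} on a director model with kinematic transport. In the present setting, testing \eqref{1} by $u$ and \eqref{3} by $-H$ shows that $\E=\frac12\|u\|_{L^2}^2+\mathcal F(Q)$ obeys
\begin{equation}\label{law}
\frac{d}{dt}\E+\int_{\T}\big(\nu|\nabla u|^2+\Gamma|H|^2\big)dx=\zeta\int_{\T}Q:\nabla u\,dx ,
\end{equation}
because the stretching term cancels the stress $S_Q^*H$. The idea of \cite{GW} is that this cancellation persists, to leading order, at every higher Sobolev level. It then yields smooth absorbing sets and a smoothing property for differences of solutions. We use it in this way, and also one derivative \emph{below} the energy, where it is compatible with the monotonicity of $\psi'$. Differences were estimated at that level in \cite{LTX,LWX}. To dispense with smallness, we measure velocities by a Stokes operator whose coefficients are the elastic ones, and we prove that $\psi''$ is only of size $1/m(Q)$ in the directions $S_QG$. Applied to time translates, the resulting inequality also gives regularity.

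The cubic term creates a separate difficulty. It is critical, so it is not clear that $H$ controls $\nabla^2Q$. We exclude concentration of energy by showing that the energy--momentum tensor solves a Beltrami equation.

The main results are stated in Section \ref{prel}. Sections \ref{ell} and \ref{cont} contain the elliptic estimate and the estimate for differences. Global smooth solutions and absorbing sets are obtained in Section \ref{diss}, and the attractor in Section \ref{attr}.

\section{Preliminaries and Main Results}\label{prel}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\T)$, and $\|\cdot\|_r$ for the $L^r$ norm. Let $L^2_\sigma$ be the space of square integrable solenoidal fields $\T\to\R^d$ with zero mean, and let $V=L^2_\sigma\cap H^1$, with dual $V'$. Positive constants $c,C$ depend only on the coefficients unless we say otherwise, and $C_R$ may also depend on $R$.

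After integration by parts, the $L_2$ and $L_3$ terms in \eqref{F} have the same form. If $d=2$, we also have $\|\nabla\cdot Q\|^2=\frac12\|\nabla Q\|^2$. Therefore $\mathcal F(Q)=\int_{\T}[W(Q,\nabla Q)+f(Q)]dx$, where for $P=(P_1,P_2)\in\mathcal S^2$
\[
W(Q,P)=\tfrac12a_{ij}(Q)P_i:P_j+\tfrac L2|P_ie_i|^2=:\tfrac12\A(Q)P\cdot P,\qquad a_{ij}(Q)=L_0\delta_{ij}+L_4Q_{ij}.
\]
Here $\A(Q)$ is symmetric and affine in $Q$, and
\[
(L_0,L)=\big(L_1+\tfrac12(L_2+L_3),\,0\big)\ \text{ if }d=2,\qquad (L_0,L)=(L_1,\,L_2+L_3)\ \text{ if }d=3 .
\]
Thus
\begin{equation}\label{H}
H=\nabla\cdot(\A(Q)\nabla Q)-W_Q(\nabla Q)-f'(Q),\qquad W_Q(P):X=\tfrac{L_4}2X_{ij}P_i:P_j .
\end{equation}
By the chain rule, the tensor $\sigma_{ij}(Q)=\partial_iQ:(\A(Q)\nabla Q)_j$, extended by zero if $d=3$, satisfies
\begin{equation}\label{sig}
\nabla\cdot\sigma(Q)=H:\nabla Q+\nabla\big(W(Q,\nabla Q)+f(Q)\big).
\end{equation}
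Changing the pressure, we can write \eqref{1} in the customary form
\begin{equation}\label{1a}
u_t-\nu\Delta u+\nabla p=-\nabla\cdot\big(u\otimes u+\sigma(Q)+S_Q^*H+\zeta Q\big).
\end{equation}

Let $s_\xi$ be the maximum over $\cD$ of the operator norm of $S_Q$. We introduce three conditions.
\begin{itemize}
\item[(A1)] There is $\alpha>0$ such that $W(Q,P)\ge\frac\alpha2|P|^2$ for all $Q\in\cD$ and $P\in\mathcal S^2$.
\item[(A2)] There is $Q_*\in\cD$ such that $3W(Q,P)>W(Q_*,P)$ for all $Q\in\cD$ and $P\neq0$.
\item[(A3)] Either $L=0$, or else (A2) holds and $\nu\Gamma\alpha^2>s_\xi^2L^2$.
\end{itemize}
Conditions (A1) and (A3) are in force from now on. Note that (A1) implies $a(Q)\ge\alpha I$: take $P_i=n_iX$ with $n\in\R^2$, choosing $X\ne0$ such that $n_iXe_i=0$ if $d=3$.

\begin{remark}\label{range}
For $d=2$, our assumptions reduce to $|L_4|<2L_1+L_2+L_3$. For $d=3$ and $L_2+L_3=0$, they reduce to $-\frac32L_1<L_4<3L_1$. These ranges are optimal up to the endpoints. Beyond them $a(Q)$ has a negative eigenvalue at some $Q\in\D$, and small fast oscillations around this $Q$ drive $\mathcal F$ to $-\infty$.

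If $d=3$ and $L_4\ge0$, then {\rm(A1)} implies {\rm(A2)} for any $L$. Indeed, $Q_*=e_3\otimes e_3-I/3$ gives $W(Q,P)-W(Q_*,P)=\frac{L_4}2M_{ij}P_i:P_j\ge0$. If $d=2$, then {\rm(A2)} holds with $Q_*=0$ when $|L_4|<\frac23(2L_1+L_2+L_3)$.
\end{remark}

The phase space is $\mathcal X=\{(u,Q)\in L^2_\sigma\times H^1:\ \psi(Q)\in L^1\}$. On $\mathcal X$ we have $\E\ge c(\|u\|^2+\|\nabla Q\|^2)-C$.

\begin{definition}\label{weak}
A weak solution on $[0,T]$ is a pair $(u,Q)\in C([0,T];V'\times L^2)$ with $Q\in\D$ a.e. and
\[
u\in L^\infty(0,T;L^2_\sigma)\cap L^2(0,T;V),\quad Q\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2),\quad \psi'(Q)\in L^2(0,T;L^2),
\]
which satisfies \eqref{4} and solves \eqref{1a}, \eqref{3} in the sense of distributions.
\end{definition}

We can now state our results.

\begin{theorem}\label{main1}
Assume {\rm(A1)} and {\rm(A3)}. For every $(u_0,Q_0)\in\mathcal X$ there is a global weak solution. It is unique on every interval $[0,T]$ and smooth in $\T\times(0,\infty)$. For $0<\tau<T<\infty$ and $s\in\mathbb N$,
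\begin{equation}\label{reg}
\min_{\T}m(Q(t))\ge\delta,\qquad \|u(t)\|_{H^s}+\|Q(t)\|_{H^{s+1}}\le K_s,\qquad\forall\,t\in[\tau,T],
\end{equation}
where $\delta>0$ and $K_s$ depend on the data only through an upper bound for $\E(0)$. If $\zeta=0$ or {\rm(A2)} holds, they are independent of $T$.
\end{theorem}

The solutions thus define a semigroup $\Sigma(t)$ on $\mathcal X$.

\begin{theorem}\label{main2}
Assume {\rm(A1)} and {\rm(A3)}. Suppose either that {\rm(A2)} holds and $\mathcal Y=\mathcal X$, or that $\zeta=0$ and $\mathcal Y$ is any nonempty sublevel set $\{\E\le R\}$. Then $(\mathcal Y,\Sigma(t))$ has a global attractor $\mathcal A$ on which $m(Q)\ge\delta>0$. More precisely, $\Sigma(t)\mathcal A=\mathcal A$ for $t\ge0$, and in each space $H^s\times H^{s+1}$, $s\in\mathbb N$, the set $\mathcal A$ is compact, has finite fractal dimension, and attracts all subsets of $\mathcal Y$ of bounded energy.
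\end{theorem}

\begin{remark}
We do not know whether {\rm(A3)} can be dropped when $d=3$ and $L_2+L_3\ne0$.
\end{remark}

\section{Elliptic Estimates}\label{ell}

We first collect the properties of $\psi$ that we need. The following facts are standard (see \cite{BM,W} and \cite[Section 2]{LX}). The function $\psi$ is bounded from below, smooth in $\D$, and equal to the Legendre transform of $B\mapsto\log\int_{\mathbb S^{d-1}}e^{\omega\cdot B\omega}d\omega$ on $\mathcal S$. Hence the optimal density is the probability density $\rho$ proportional to $e^{\omega\cdot B\omega}$ with $B=\psi'(Q)$, and
\begin{equation}\label{dual}
\psi''(Q)[X,X]=\sup_{Y\in\mathcal S\setminus\{0\}}\frac{(X:Y)^2}{\Var_\rho(\omega\cdot Y\omega)} .
\end{equation}
The rates in \eqref{p1} below are known (cf. \cite{LXZ}). We include them because the same computation gives all the assertions.

\begin{lemma}\label{psi}
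For all $Q\in\D$, $Q_*\in\cD$ and traceless $G$,
\begin{gather}
c/m(Q)\le1+|\psi'(Q)|\le C/m(Q),\qquad|\psi(Q)|\le C\log(2+|\psi'(Q)|),\label{p1}\\
\psi'(Q):(Q-Q_*)\ge-C,\qquad\psi'(Q):Q\ge c|\psi'(Q)|-C,\label{p2}\\
\psi''(Q)[S_QG,S_QG]\le C|G|^2/m(Q).\label{p3}
\end{gather}
\end{lemma}

\begin{proof}
In this proof all sums are written explicitly, and $\asymp$ means equality up to bounded factors. After a rotation, $\rho=Z^{-1}\exp(-\sum_kb_k\omega_k^2)$ with $b_1\ge\dots\ge b_d=0$, and $M={\rm diag}(\lambda_1,\dots,\lambda_d)$. Put $\beta_k=1+b_k$, so that $\beta_1\asymp1+|\psi'(Q)|$. Let $y=(\sqrt{\beta_k}\,\omega_k)_{k<d}$ and $v=\prod_k\beta_k^{-1/2}$.

We have $Z\rho\le e^{1-|y|^2}$ and $\int e^{-|y|^2/2}d\omega\le Cv$. The second bound is clear for $d=2$. For $d=3$, write $\omega=(z,\sqrt{1-z^2}\sin\phi,\sqrt{1-z^2}\cos\phi)$. Then $d\omega=dz\,d\phi$, and $2|y|^2\ge\beta_1z^2+\beta_2\sin^2\phi$ because $\beta_1\ge\beta_2$, so the bound follows. On the cap $\{|y|<\frac12,\ \omega_d>0\}$ we have $Z\rho\ge e^{-1/4}$, $d\omega\ge v\,dy$ and $\omega_d^2\ge\frac34$. Consequently
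\[
Z\asymp v,\qquad \int|y|^2\rho\,d\omega\le C,\qquad \rho\,d\omega\ge c\,dy\ \text{ on the cap}.
\]
It follows that $\lambda_k\asymp1/\beta_k$ for every $k$. Since $\psi(Q)=-\sum_kb_k\lambda_k-\log Z$, this proves \eqref{p1}. The identity $\psi'(Q):(Q-Q_*)=\sum_kb_k\big((Q_*+I/d)_{kk}-\lambda_k\big)$ proves \eqref{p2}.

The density $\rho$ is even in each variable. Hence the products $\omega_k\omega_l$, $k<l$, have zero mean and are uncorrelated with each other and with the squares $\omega_k^2$. We restrict the integrals to the cap and use the linear independence of $1,y_1^2,\dots,y_{d-1}^2$ there. This gives
\[
\Var_\rho(\omega\cdot Y\omega)\ge c\sum_{k<d}\frac{(Y_{kk}-Y_{dd})^2}{\beta_k^2}+c\sum_{k<l}\frac{Y_{kl}^2}{\beta_k\beta_l}.
\]
For $X\in\mathcal S$ we have $X:Y=\sum_{k<d}X_{kk}(Y_{kk}-Y_{dd})+2\sum_{k<l}X_{kl}Y_{kl}$. Thus \eqref{dual} yields $\psi''(Q)[X,X]\le C\sum_{k,l}\beta_k\beta_lX_{kl}^2$. If $X=S_QG$, then $|X_{kl}|\le C|G|(\lambda_k+\lambda_l)$, and the last sum is at most $C\beta_1|G|^2$.
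\end{proof}

We shall test \eqref{H} by $\Phi(Q)$, for a smooth map $\Phi:\cD\to\mathcal S$. This produces the quadratic form
\[
q_\Phi(Q,P)=\A(Q)P\cdot\big(\Phi'(Q)P\big)+W_Q(P):\Phi(Q).
\]
When $L=0$, we also use the traceless $2\times2$ energy--momentum tensor
\[
\Theta(Q,P)=(P\odot P)\,a(Q)-W(Q,P)I,\qquad(P\odot P)_{ij}=P_i:P_j .
\]

\begin{lemma}\label{field}
There exist a smooth $\Phi$ and a number $N\ge0$, with $N=0$ if {\rm(A2)} holds, such that
\[
\psi'(Q):\Phi(Q)\ge-C,\qquad q_\Phi(Q,P)+N|\Theta(Q,P)|\ge c|P|^2,\qquad\forall\,Q\in\D,\ P\in\mathcal S^2.
\]
\end{lemma}

\begin{proof}
Under (A2), take $\Phi=Q-Q_*$. Then $q_\Phi=3W(Q,P)-W(Q_*,P)$, and we conclude by compactness and \eqref{p2}. Otherwise, by (A3) and Remark \ref{range}, we have $L=0$, and either $d=2$, or $d=3$ and $L_4<0$.

Let $\Pi\subset\mathcal S$ be the plane of tensors supported in the upper left $2\times2$ block, and let $\pi_0$ be the orthogonal projection onto $\Pi$. Put $Q^\flat=0$ if $d=2$, and $Q^\flat={\rm diag}(\frac12,\frac12,0)-I/3$ if $d=3$. With $g=\sqrt{\det a}$, define
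\[
\Phi_0(Q)=Q-(Q^\flat+\pi_0Q),\qquad\Phi_1(Q)=(Q-Q^\flat)/g(Q).
\]
For $d=2$ we have $\Phi_0=0$. For $d=3$, the matrix $Q^\flat+\pi_0Q+I/3$ is the upper block of $M+\frac12M_{33}I$, extended by zero. Hence $Q^\flat+\pi_0Q\in\cD$, and
\[
q_{\Phi_0}=a_{ij}(P_i-\pi_0P_i):(P_j-\pi_0P_j)+\tfrac14|L_4|M_{33}|P|^2\ge0 .
\]
In both cases \eqref{p2} shows that $\psi':\Phi_0$ and $\psi':\Phi_1$ are bounded from below.

Suppose that $Q\in\cD$, $|P|=1$ and $q_{\Phi_0}+|\Theta|=0$. Then $P_1$, $P_2$ and $Q-Q^\flat$ belong to $\Pi$. (If $d=3$, then $M\ge0$ and $M_{33}=0$, so the third row of $M$ vanishes.) Moreover $P\odot P=Wa^{-1}$, so $P_1,P_2$ form a basis of $\Pi$ and $a=W(P\odot P)^{-1}$. Denoting by $\tr_\Pi$ the trace over $\Pi$, we obtain
\[
q_{\Phi_1}=W\Big(\tr_\Pi\Phi_1'+\frac{g'[\Phi_1]}{g}\Big)
=W\Big(\frac2g-\frac{g'[Q-Q^\flat]}{g^2}+\frac{g'[Q-Q^\flat]}{g^2}\Big)=\frac{2W}g>0 .
\]
By compactness, $q_{\Phi_1}+N(q_{\Phi_0}+|\Theta|)>0$ on $\cD\times\{|P|=1\}$ for large $N$. The map $\Phi=\Phi_1+N\Phi_0$ has the required properties.
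\end{proof}

The next proposition is the goal of this section. Its proof adapts three classical tools: one-sided conditions for elliptic systems \cite{HW}, Bojarski's inversion of the Beltrami operator (see \cite{AIM}), and Struwe's localized interpolation inequality \cite{St}.

\begin{proposition}\label{elliptic}
Let $Q\in H^2$ satisfy $Q\in\D$ a.e., $\psi'(Q)\in L^2$ and $\|\nabla Q\|\le R$. Let $H$ be given by \eqref{H}, and let $\Lambda\ge1+\|H\|$. Then
\[
\|Q\|_{H^2}+\|\psi'(Q)\|\le C_R\Lambda,\qquad\min_{\T}m(Q)\ge\delta(R,\Lambda)>0 .
\]
\end{proposition}

\begin{proof}
\emph{Step 1. Separation} (compare \cite[Theorem 1.2]{LX}). Suppose that $\|Q\|_{H^2}+\|\psi'(Q)\|\le K$. Applying the Cauchy--Schwarz inequality to the Fourier series gives $|Q(x)-Q(y)|\le CKr\sqrt{\log(e/r)}$ for $r=|x-y|\le\frac12$ (cf. \cite{BW}). Let $m_0\ge0$ be the minimum of $m(Q)$. Since $m$ is Lipschitz, \eqref{p1} implies
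\[
\int_0^{1/2}\frac{r\,dr}{\big(m_0+CKr\sqrt{\log(e/r)}\big)^2}\le C(1+K)^2 .
\]
The left-hand side tends to $+\infty$ as $m_0\downarrow0$. Hence $m_0\ge\delta(K)>0$. This justifies the use of the chain rule below, and it remains to prove the first estimate.

\emph{Step 2. The potential.} For a Lipschitz function $\eta$ and any smooth $\Phi$, testing \eqref{H} by $\eta^2\Phi(Q)$ gives
\begin{equation}\label{test}
\int\eta^2\big(q_\Phi(Q,\nabla Q)+\theta\psi':\Phi\big)=\int\eta^2(\kappa Q-H):\Phi-2\int\eta\,\partial_i\eta\;\Phi:(\A\nabla Q)_i .
\end{equation}
With $\eta=1$ and $\Phi=Q$, we deduce from \eqref{p2} that $\|\psi'(Q)\|_1\le C_R\Lambda$. By \eqref{p1}, it follows that $\|f(Q)\|_r\le C_R\Lambda$ for each fixed $r<\infty$.

\emph{Step 3. The energy--momentum tensor.} Let $L=0$ and $\Theta=\Theta(Q,\nabla Q)$. We claim that
\begin{equation}\label{morrey}
\int_{B_\rho}|\Theta|\,dx\le C_R\,\rho\Lambda
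\end{equation}
for every disc of radius $\rho\le\frac14$. Write
\[
\Theta=\begin{pmatrix}\phi_1&\phi_2+\chi\\ \phi_2-\chi&-\phi_1\end{pmatrix},\qquad
a(Q)=\begin{pmatrix}a_0+a_1&a_2\\a_2&a_0-a_1\end{pmatrix},\qquad\phi=\phi_1+\ii\phi_2 .
\]
By (A1), $(a_1^2+a_2^2)^{1/2}\le ka_0$ for a constant $k<1$. The matrix $a\Theta$ is symmetric, which means that $a_0\chi=a_2\phi_1-a_1\phi_2$. Hence $\ii\chi=\mu\phi$ for a measurable function $\mu$ with $|\mu|\le k$. Set $\partial=\partial_1-\ii\partial_2$ and $\bar\partial=\partial_1+\ii\partial_2$. Since $\Theta=\sigma(Q)-WI$, identity \eqref{sig} becomes
\[
\partial\phi=\bar\partial\big(\mu\phi+f(Q)\big)+F,\qquad F=H:\partial_1Q+\ii H:\partial_2Q,\qquad\|F\|_1\le R\Lambda .
\]
Let $\mathcal B=\bar\partial^2\Delta^{-1}$ be the periodic Beurling transform. Let $\mathcal K$ be the kernel of $\bar\partial\Delta^{-1}$, so that $|\mathcal K(x)|\le C/|x|$ on $[-\frac12,\frac12]^2$. Then $\phi-\mathcal B(\mu\phi)=h_1+h_2$, where
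\[
h_1=(\mathcal K1_{|x|<\rho})*F,\qquad h_2=(\mathcal K1_{|x|\ge\rho})*F+\mathcal Bf(Q)+\int_{\T}\phi\,dx .
\]
The operator $\mathcal B$ is bounded on $L^r$ for $1<r<\infty$ and has norm one on $L^2$. By the Riesz--Thorin theorem there are $r_1<2<r_2$, depending only on $k$, such that $k\|\mathcal B\|_{L^{r_n}\to L^{r_n}}<1$ for $n=1,2$. Young's convolution inequality and Step 2 give $\|h_n\|_{r_n}\le C_R\Lambda\rho^{2/r_n-1}$. Summing the Neumann series, we find that $\phi=\phi^{(1)}+\phi^{(2)}$, with the same bounds for $\|\phi^{(n)}\|_{r_n}$. Since $|\Theta|\le C|\phi|$, H\"older's inequality on $B_\rho$ yields \eqref{morrey}.

\emph{Step 4. Conclusion.} Let $\varepsilon\in(0,1)$. Take $\eta=1$ in $B_{\varepsilon\rho}(x_0)$, $\eta=0$ outside $B_\rho(x_0)$, and $\eta=\log(\rho/|x-x_0|)/|\log\varepsilon|$ in between. Then $\|\nabla\eta\|^2=2\pi/|\log\varepsilon|$. We use \eqref{test} with the map $\Phi$ of Lemma \ref{field}, together with \eqref{morrey} if $N\neq0$. By Young's inequality,
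\begin{equation}\label{small}
\sup_{x_0}\int_{B_{\varepsilon\rho}(x_0)}|\nabla Q|^2dx\le\frac{C}{|\log\varepsilon|}+C_R\,\rho\Lambda=:e_0 .
\end{equation}
Cover $\T$ by discs of radius $\varepsilon\rho$ with bounded overlap, and apply Ladyzhenskaya's inequality in each of them. This gives
\[
\|\nabla Q\|_4^4\le Ce_0\big(\|\nabla^2Q\|^2+(\varepsilon\rho)^{-2}R^2\big).
\]
Next, test \eqref{H} by $\Delta Q$. By (A1) and the convexity of $\psi$,
\[
\|\nabla^2Q\|^2\le C\big(\Lambda^2+\|\nabla Q\|_4^4\big).
\]
We fix $\varepsilon$ small and then choose $\rho=c_R/\Lambda$ with $c_R$ small, so that the term $e_0\|\nabla^2Q\|^2$ can be absorbed. We obtain $\|\nabla^2Q\|+\|\nabla Q\|_4^2\le C_R\Lambda$. The bound for $\psi'(Q)$ follows from \eqref{H}.
\end{proof}

\section{Continuous Dependence}\label{cont}

We now exploit the cancellation between stretching and stress in $V'\times L^2$. It is essential that the estimate involves no pointwise lower bound for $m(Q)$. A bar denotes the difference of two solutions, e.g., $\bu=u_1-u_2$.

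\begin{proposition}\label{stab}
Let $(u_n,Q_n)$, $n=1,2$, be weak solutions on $[0,T]$ with $\|u_n\|+\|\nabla Q_n\|\le R$, and set
\[
h=1+\sum_{n=1}^2\big(\|\nabla u_n\|^2+\|Q_n\|_{H^2}^2+\|\psi'(Q_n)\|^2\big)\in L^1(0,T).
\]
Then, for all $t\in[0,T]$,
\[
\|\bu(t)\|_{V'}^2+\|\bQ(t)\|^2+\int_0^t\big(\|\bu\|^2+\|\bQ\|_{H^1}^2\big)\le C_R\,e^{C_R\int_0^th}\big(\|\bu(0)\|_{V'}^2+\|\bQ(0)\|^2\big).
\]
\end{proposition}

\begin{proof}
In this proof constants may depend on $R$. We abbreviate $a=a(Q_1)$, $\A=\A(Q_1)$ and $S_n=S_{Q_n}$. Ladyzhenskaya's inequality and the equations give
\begin{equation}\label{hb}
\|u_n\|_4^4+\|\nabla Q_n\|_4^4+\|H_n\|^2+\|\partial_tu_n\|_{V'}^2+\|\partial_tQ_n\|^2\le Ch .
\end{equation}

\emph{Step 1. The functional.} Let $w(t)\in V$ be the Lax--Milgram solution of
\begin{equation}\label{w}
-\partial_j(a_{ij}\partial_iw)+\nabla\pi=\bu,\qquad\nabla\cdot w=0 .
\end{equation}
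Testing by $-\Delta w$, first with a mollified matrix $a$ and then passing to the limit, shows that $w\in H^2$ for a.e. $t$ and $\|\nabla^2w\|\le C(\|\bu\|+\|\nabla a\|_4^2\|\nabla w\|)$. In particular $\nabla w\in L^4(0,T;L^4)$. Define
\[
X=|\nabla w|+|\bQ|,\qquad Y=(\bu,w)+\|\bQ\|^2,\qquad Z=\|\nabla^2w\|^2+\|\nabla\bQ\|^2,\qquad\varrho=h^{1/4}\|X\|_4 .
\]
The quantity $Y$ is equivalent to $\|X\|^2$ and to $\|\bu\|_{V'}^2+\|\bQ\|^2$. For any two times $t,t'$,
\[
(\bu,w)\big|_{t'}^t=\big(\bu(t)-\bu(t'),w(t)+w(t')\big)-\int\big(a_{ij}(t)-a_{ij}(t')\big)\partial_iw(t)\cdot\partial_jw(t').
\]
Hence $(\bu,w)$ is continuous in time. By \eqref{hb}, its difference quotients converge in $L^1_{loc}$. So it is absolutely continuous, and
\begin{equation}\label{dY}
\frac d{dt}(\bu,w)=2\langle\bu_t,w\rangle-\int\partial_ta_{ij}\,\partial_iw\cdot\partial_jw .
\end{equation}

We call a term \emph{negligible} if it is bounded by $C(\varrho^2+\varrho Z^{1/2})$, and we write $\simeq$ for equality up to such terms. Since $\|X\|_4^2\le CY^{1/2}(Y+Z)^{1/2}$, a negligible term is at most $\varepsilon Z+C_\varepsilon hY$ for every $\varepsilon>0$. The divergence of \eqref{w} reads $\Delta\pi=\partial_j(\partial_ka_{ij}\,\partial_iw_k)$, because $w$ is solenoidal. Therefore
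\begin{equation}\label{pi}
\|\nabla\pi\|\le C\varrho,\qquad\|\bu\|\le C(Z^{1/2}+\varrho).
\end{equation}
By H\"older's inequality, the integrals
\begin{equation}\label{neg}
\int F_1X^2,\qquad\int F_2X\big(|\bu|+|\nabla^2w|+|\nabla\bQ|\big)
\end{equation}
are negligible whenever $\|F_1\|^2+\|F_2\|_4^4\le Ch$. The last term in \eqref{dY} is of this type.

\emph{Step 2. The two equations.} Test the difference of the equations \eqref{1a} by $w$, and that of the equations \eqref{3} by $\bQ$. We have $|S_1-S_2|\le C|\bQ|$ and
\[
|\sigma(Q_1)-\sigma(Q_2)|\le C(|\nabla Q_1|+|\nabla Q_2|)|\nabla\bQ|+C|\nabla Q_2|^2|\bQ| .
\]
So, by \eqref{hb}, the convective terms and the terms containing $\sigma$, $\zeta$ or $S_1-S_2$ are bounded by integrals \eqref{neg}. What remains is
\begin{equation}\label{two}
\tfrac12Y'\simeq\nu(\bu,\Delta w)+(S_1\nabla\bu,\bQ)+(\bH,\Psi),\qquad\Psi=\Gamma\bQ+S_1\nabla w .
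\end{equation}
Inserting \eqref{w} and integrating by parts, we get
\begin{equation}\label{t1}
\nu(\bu,\Delta w)\simeq-\nu\int a_{ij}\nabla\partial_iw:\nabla\partial_jw\le-\nu\alpha\|\nabla^2w\|^2 .
\end{equation}
Put $\Xi=S_1^*\bQ$, so that $\|\nabla\Xi\|\le C(Z^{1/2}+\varrho)$. Using \eqref{w} again, and \eqref{pi} for the pressure, we find
\begin{align}
(S_1\nabla\bu,\bQ)=-(\bu,\nabla\cdot\Xi)&\simeq\big(\partial_j(a_{ij}\partial_iw),\nabla\cdot\Xi\big)=\big(\nabla(a_{ij}\partial_iw),\partial_j\Xi\big)\notag\\
&\simeq\int a_{ij}\,(S_1\nabla\partial_iw):\partial_j\bQ=:\mathcal I .\label{t2}
\end{align}
Let $\bar g=\psi'(Q_1)-\psi'(Q_2)$. By \eqref{H},
\[
\bH=\nabla\cdot\big(\A\nabla\bQ+(\A-\A(Q_2))\nabla Q_2\big)-W_Q(\nabla Q_1)+W_Q(\nabla Q_2)-\theta\bar g+\kappa\bQ .
\]
Since $|\Psi|\le CX$ and $\partial_i\Psi=\Gamma\partial_i\bQ+S_1\nabla\partial_iw+O(|\nabla Q_1|X)$, it follows that
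\begin{equation}\label{t3}
(\bH,\Psi)\simeq-\Gamma\int\A\nabla\bQ\cdot\nabla\bQ-\mathcal I-L\int(\nabla\cdot\bQ)\cdot(S_1\nabla\partial_iw)e_i-\theta(\bar g,\Psi).
\end{equation}
The terms $\mathcal I$ in \eqref{t2} and \eqref{t3} cancel. The term containing $L$ is bounded by $2|L|s_\xi\|\nabla\bQ\|\|\nabla^2w\|$, and (A3) gives
\begin{equation}\label{coer}
\nu\alpha\|\nabla^2w\|^2+\Gamma\alpha\|\nabla\bQ\|^2-2|L|s_\xi\|\nabla\bQ\|\|\nabla^2w\|\ge cZ .
\end{equation}

\emph{Step 3. The singular term.} Fix a point of $\T$. For $r\in[0,1]$, let $Q^r=Q_2+r\bQ$ and $S^r=S_{Q^r}\nabla w$. Since $m$ is concave, \eqref{p1} implies
\[
|\psi'(Q^r)|+1/m(Q^r)\le CF_1,\qquad F_1=1+|\psi'(Q_1)|+|\psi'(Q_2)| .
\]
We decompose
\[
\bar g:\Psi=\int_0^1\psi''(Q^r)[\bQ,\Gamma\bQ+S^r]\,dr+\int_0^1\Big(\frac d{dr}\psi'(Q^r)\Big):(S^1-S^r)\,dr .
\]
By convexity and \eqref{p3}, the first integrand is at least $-\frac1{4\Gamma}\psi''(Q^r)[S^r,S^r]\ge-CF_1|\nabla w|^2$. After an integration by parts in $r$, the second integral equals
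\[
-\psi'(Q_2):(S^1-S^0)+\int_0^1\psi'(Q^r):\partial_rS^r\,dr,
\]
which is bounded in modulus by $CF_1|\bQ||\nabla w|$. Thus $-(\bar g,\Psi)\le C\int F_1X^2$, and the right-hand side is negligible.

Combining this with \eqref{two}--\eqref{coer}, we arrive at $Y'+cZ\le ChY$. By \eqref{pi}, $\|\bu\|^2+\|\bQ\|_{H^1}^2\le C(Z+hY)$. Gronwall's lemma finishes the proof.
\end{proof}

\section{Dissipative Estimates}\label{diss}

We first consider solutions that are smooth and take values in $\D$. Put
\[
A(t)=\|\nabla u(t)\|^2+\|H(t)\|^2 .
\]

\begin{lemma}\label{energy}
Such solutions satisfy $\E'+cA\le C\zeta^2$. If {\rm(A2)} holds, they also satisfy $\E'+c_0\E\le C_0$, where $c_0,C_0>0$ do not depend on the data.
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{law}, because $\D$ is bounded. Condition (A2) is open with respect to $Q_*$, so we may suppose that $Q_*\in\D$. Take $\eta=1$ and $\Phi=Q-Q_*$ in \eqref{test}. Since $\psi'(Q):(Q-Q_*)\ge\psi(Q)-\psi(Q_*)$, we get
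\[
c\|\nabla Q\|^2+\theta\int\psi(Q)\le C(1+\|H\|).
\]
Together with Poincar\'e's inequality, this gives $\E\le C(1+A)$, and the second inequality follows.
\end{proof}

\begin{proposition}\label{first}
Let $(u,Q)$ be a smooth solution on $\T\times(0,T)$ with $Q\in\D$ and $\E\le R$. Then
\[
\|u(t)\|_{H^1}^2+\|Q(t)\|_{H^2}^2\le C_R(1+1/t),\qquad\forall\,t\in(0,T),
\]
and $m(Q(t))\ge\delta(R,\tau)>0$ whenever $0<\tau\le t<T$.
\end{proposition}

\begin{proof}
Let $\mathcal N=\|u_t\|_{V'}^2+\|Q_t\|^2$. Since $\E'=(u_t,u)-(H,Q_t)$, the law \eqref{law} implies $A\le C(1+\mathcal N)$. Conversely, Proposition \ref{elliptic} and \eqref{hb} give
\[
\mathcal N+\|\nabla u\|^2+\|Q\|_{H^2}^2+\|\psi'(Q)\|^2\le C_R(1+A).
\]
By Lemma \ref{energy}, the integral of the right-hand side over any subinterval of $(0,T)$ of length at most one is bounded by $C_R$.

Let $\max(0,t-1)<t'<t$. Apply Proposition \ref{stab} on $[t',t]$ to $(u,Q)$ and its time translate by $\varepsilon$. Dividing by $\varepsilon^2$ and letting $\varepsilon\to0$, we find $\mathcal N(t)\le C_R\mathcal N(t')$. Averaging over $t'$ gives $\mathcal N(t)\le C_R(1+1/t)$. The same bound therefore holds for $A(t)$, and Proposition \ref{elliptic} yields both assertions.
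\end{proof}

We turn to the higher-order estimates, which follow the scheme of \cite[Section 3]{GW}. We derive them for a Galerkin approximation, so that they also give local existence. Let $\Pi_n$ be the projection onto the Fourier modes of length at most $n$, and let $\mathbb P$ be the Leray projection. For trigonometric polynomials $u,Q$ in the range of $\Pi_n$, with $Q$ taking values in $\D$, we set $H_n=\Pi_nH$ and consider
\begin{equation}\label{gal}
\begin{aligned}
u_t-\nu\Delta u&=-\Pi_n\mathbb P\,\nabla\cdot\big(u\otimes u+\sigma(Q)+S_Q^*H_n+\zeta Q\big),\\
Q_t&=\Pi_n(S_Q\nabla u-u\cdot\nabla Q)+\Gamma H_n .
\end{aligned}
\end{equation}
Let $U=(u,\nabla Q)$. This field has zero mean, so for each integer $s\ge1$ the quantity
\[
E_s=\sum_{|\gamma|=s}\Big(\|\partial^\gamma u\|^2+\int\A(Q)\nabla\partial^\gamma Q\cdot\nabla\partial^\gamma Q\Big)
\]
is equivalent to $\|U\|_{H^s}^2$.

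\begin{lemma}\label{high}
At any time at which a solution of \eqref{gal} satisfies $\|U\|_{H^1}\le K$ and $m(Q)\ge\delta$, we have
\[
\frac d{dt}E_s+c_s\|U\|_{H^{s+1}}^2\le J(s,K,\delta),
\]
where $c_s>0$ and $J$ do not depend on $n$.
\end{lemma}

\begin{proof}
Here $C$ may depend on $s,K,\delta$. Put $D=1+\|U\|_{H^{s+1}}$ and $\vartheta=1-\frac1{2s}$, and let $\mathcal R$ denote any function with $\|\mathcal R\|\le CD^\vartheta$. A \emph{monomial} is a product $b(Q)\nabla^{k_1}U\cdots\nabla^{k_l}U$, with $l\ge0$ and $b$ smooth in $\D$. Its weight is $\sum_r(k_r+1)$, and differentiation raises the weight by one.

We claim that every monomial of weight at most $s+2$, other than $b(Q)\nabla^{s+1}U$, is of type $\mathcal R$. For $l\le1$ this follows by interpolation. For $l\ge2$, the embedding $H^{1-1/l}\subset L^{2l}$ and interpolation give
\begin{equation}\label{GN}
\|\nabla^kU\|_{2l}\le CD^{(k-1/l)_+/s},\qquad0\le k\le s .
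\end{equation}
Since $\sum_rk_r\le s+2-l$, we have $\sum_r(k_r-1/l)_+\le s-\frac12$. The claim follows from H\"older's inequality.

The field $H$ is a sum of monomials of weight at most two. Hence, for $|\gamma|=s$,
\begin{equation}\label{DH}
\partial^\gamma H=\nabla\cdot(\A(Q)\nabla\partial^\gamma Q)+\mathcal R .
\end{equation}
Moreover, $\|H_n\|+\|Q_t\|\le C$ and $\|H_n\|_{H^s}+\|Q_t\|_{H^s}\le CD$. Thus $\nabla^{k-1}H_n$ also obeys \eqref{GN} for $k\geq1$, and $H_n$ may be counted as a factor $\nabla U$. In particular, $\partial^\gamma(S_Q^*H_n)=S_Q^*\partial^\gamma H_n+\mathcal R$. The first equation in \eqref{gal} therefore gives
\begin{equation}\label{hu}
\frac12\frac d{dt}\|\partial^\gamma u\|^2+\nu\|\nabla\partial^\gamma u\|^2=(\partial^\gamma H_n,S_Q\nabla\partial^\gamma u)+O(D^{1+\vartheta}).
\end{equation}
The second one reads $\partial^\gamma Q_t=\Pi_n(S_Q\nabla\partial^\gamma u+\mathcal R)+\Gamma\partial^\gamma H_n$. Using \eqref{DH} and $\|Q_t\|\|\nabla^sU\|_4^2\le CD^{2\vartheta}$, we obtain
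\begin{align}
\frac12\frac d{dt}\int\A(Q)\nabla\partial^\gamma Q\cdot\nabla\partial^\gamma Q&=-(\partial^\gamma Q_t,\partial^\gamma H_n)+O(D^{1+\vartheta})\notag\\
&=-\Gamma\|\partial^\gamma H_n\|^2-(\partial^\gamma H_n,S_Q\nabla\partial^\gamma u)+O(D^{1+\vartheta}).\label{hQ}
\end{align}
The coupling terms cancel in the sum of \eqref{hu} and \eqref{hQ}. Finally, test \eqref{DH} by $\Delta\partial^\gamma Q$, which lies in the range of $\Pi_n$. By (A1), this gives $\alpha\|\nabla^2\partial^\gamma Q\|\le\|\partial^\gamma H_n\|+CD^\vartheta$. We sum over $\gamma$ and apply Young's inequality, which is possible since $\vartheta<1$.
\end{proof}

\begin{proposition}\label{local}
Let $\|(u_0,\nabla Q_0)\|_{H^1}\le K$ and $m(Q_0)\ge\delta>0$. There exist $T_0=T_0(K,\delta)\in(0,1]$ and a weak solution on $[0,T_0]$, smooth for $t>0$, such that
\[
m(Q(t))\ge\delta/2,\qquad t^{s-1}\|U(t)\|_{H^s}^2\le C(s,K,\delta),\qquad\forall\,t\in(0,T_0],\ s\ge1 .
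\]
\end{proposition}

\begin{proof}
Solve \eqref{gal} with data $(\Pi_nu_0,\Pi_nQ_0)$. For large $n$ we have $m(\Pi_nQ_0)\ge3\delta/4$. As long as $E_1\le E_1(0)+1$ and $m(Q)\ge\delta/2$, both $E_1'$ and $\|Q_t\|$ are bounded from above in terms of $K,\delta$. Agmon's inequality then gives $\|Q(t)-Q(0)\|_\infty\le C(K,\delta)t^{1/2}$. So the two conditions persist up to a time $T_0(K,\delta)$, and $U$ is bounded in $L^\infty(0,T_0;H^1)\cap L^2(0,T_0;H^2)$.

For $s\ge2$, Lemma \ref{high} yields
\[
\frac d{dt}(t^{s-1}E_s)+c_st^{s-1}\|U\|_{H^{s+1}}^2\le J+C_st^{s-2}\|U\|_{H^s}^2 .
\]
By induction on $s$, $t^{s-1}E_s$ and $\int_0^{T_0}t^{s-1}\|U\|_{H^{s+1}}^2dt$ are bounded independently of $n$. The time derivatives $(u_t,Q_t)$ are bounded in $L^\infty(0,T_0;V'\times L^2)$. Hence a subsequence converges in $C([0,T_0];L^2_\sigma\times H^1)$, and in $C([\tau,T_0];H^s\times H^{s+1})$ for all $\tau>0$ and $s$. The limit is the desired solution. Its smoothness in time follows from the equations.
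\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Uniqueness follows from Proposition \ref{stab}.

Suppose first that the data are smooth and strictly physical. Proposition \ref{local} gives a solution on a maximal interval $[0,T^*)$, smooth and strictly physical for $t>0$. Its energy is continuous at $t=0$, and by Lemma \ref{energy}
\begin{equation}\label{Eb}
\E(t)\le\E(0)+C\zeta^2t,\qquad\text{and, under (A2),}\qquad\E(t)\le e^{-c_0t}\E(0)+\frac{C_0}{c_0}(1-e^{-c_0t}).
\end{equation}
If $T^*$ were finite, Proposition \ref{first} would allow us to restart the solution from any time in $[T^*/2,T^*)$ with the same $T_0$. This is impossible, so $T^*=\infty$.

Next, Proposition \ref{first} provides constants $K,\delta$ that are valid on $[\tau/2,T]$. For $t\in[\tau,T]$ we apply Proposition \ref{local} from the time $t-\min(T_0,\tau/2)$, and uniqueness gives \eqref{reg}. The constants depend only on $\tau$, $s$ and an upper bound for $\E$ on $[0,T]$. By \eqref{Eb}, they have the stated dependence on $\E(0)$ and $T$.

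For general $(u_0,Q_0)\in\mathcal X$, mollify the data with a nonnegative kernel. The mollified tensors are continuous and take values in the open convex set $\D$, so they are strictly physical. By Jensen's inequality for $\psi$, the upper limit of the energies is at most $\E(0)$. By Lemma \ref{energy} and Proposition \ref{elliptic}, the corresponding solutions are bounded in all the norms of Definition \ref{weak}. By Proposition \ref{stab}, they converge in $C([0,T];V'\times L^2)$. By \eqref{reg}, they also converge with all derivatives on $\T\times[\tau,T]$. The limit is a weak solution that satisfies \eqref{reg} and \eqref{Eb}.
\end{proof}

\section{Finite-dimensional Global Attractor}\label{attr}

Let $\mathcal B_0=\{\E\le C_0/c_0+1\}$ in the first case of Theorem \ref{main2}, and $\mathcal B_0=\mathcal Y$ in the second. By \eqref{Eb}, $\mathcal B_0$ is positively invariant and absorbs every subset of $\mathcal Y$ of bounded energy. By Lemma \ref{energy} and Propositions \ref{elliptic} and \ref{stab}, each map $\Sigma(t)$ is Lipschitz on $\mathcal B_0$ in the metric of $V'\times L^2$.

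Let $\mathcal B_1$ be the closure of $\Sigma(1)\mathcal B_0$ in this metric. By \eqref{reg}, $\mathcal B_1$ is bounded in every space $H^s\times H^{s+1}$, and $m(Q)\ge\delta>0$ on it. By interpolation, all these metrics are H\"older equivalent on $\mathcal B_1$. Hence $\mathcal B_1$ is a compact, positively invariant, absorbing subset of $\mathcal B_0$. The intersection of nested compact sets
\[
\mathcal A=\bigcap_{t\ge0}\Sigma(t)\mathcal B_1
\]
is therefore nonempty, compact and invariant, and it attracts $\mathcal B_1$ in all these metrics.

To bound its dimension we use the same criterion as \cite{GW}, taken from \cite[Theorem 4.1]{Z}.

\begin{lemma}\label{zelik}
Let $E_1$ and $E$ be Banach spaces with $E_1$ compactly embedded in $E$, and let $\mathcal A\subset E$ be compact. If a map $\mathcal L$ of $\mathcal A$ onto itself satisfies $\|\mathcal Lx_1-\mathcal Lx_2\|_{E_1}\le C\|x_1-x_2\|_E$, then $\mathcal A$ has finite fractal dimension in $E$.
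\end{lemma}

The required smoothing property comes from one more use of the cancellation.

\begin{lemma}\label{smooth}
Any two solutions that start on $\mathcal A$ satisfy
\[
\|\bu(1)\|^2+\|\bQ(1)\|_{H^1}^2\le C\big(\|\bu(0)\|_{V'}^2+\|\bQ(0)\|^2\big),
\]
where $C$ depends only on $\mathcal A$ and the coefficients.
\end{lemma}

\begin{proof}
All derivatives of the two solutions are uniformly bounded, and $Q_1,Q_2$ take values in the compact convex set $\{m\ge\delta\}$. Let
\[
y=\|\bu\|^2+\|\bQ\|^2+\int\A(Q_1)\nabla\bQ\cdot\nabla\bQ,
\]
and let $\mathcal R$ now denote any function with $\|\mathcal R\|\le Cy^{1/2}$. Then $\bH=\nabla\cdot(\A(Q_1)\nabla\bQ)+\mathcal R$, and
\[
\bu_t-\nu\Delta\bu+\nabla\bar p=-\nabla\cdot(S_{Q_1}^*\bH+\mathcal R),\qquad\bQ_t=S_{Q_1}\nabla\bu+\Gamma\bH+\mathcal R .
\]
Test the first equation by $\bu$, and the second by $\bQ-\nabla\cdot(\A(Q_1)\nabla\bQ)=-\bH+\mathcal R$. The terms $(\bH,S_{Q_1}\nabla\bu)$ cancel, and we are left with
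\[
\tfrac12y'+\nu\|\nabla\bu\|^2+\Gamma\|\bH\|^2\le Cy^{1/2}\big(\|\nabla\bu\|+\|\bH\|\big)+Cy .
\]
Hence $y'\le Cy$, so that $y(1)\le C\int_0^1y\,dt$. Proposition \ref{stab} bounds this integral as required.
\end{proof}

We apply Lemma \ref{zelik} with $E=V'\times L^2$, $E_1=L^2_\sigma\times H^1$ and $\mathcal L=\Sigma(1)$. It shows that $\mathcal A$ has finite fractal dimension in $V'\times L^2$. H\"older maps preserve this property, so it holds in every space $H^s\times H^{s+1}$. This proves Theorem \ref{main2}.

\end{document}
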